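\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Ricci Soliton Hypersurfaces]{Gradient Ricci Solitons as \\ Hypersurfaces of Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the hypersurfaces of $\R^{n+1}$ which are gradient Ricci solitons, with no hypothesis on the potential, on the curvature, or on completeness. We show that, apart from the flat ones, they are locally cylinders over surfaces or over rotational hypersurfaces. It follows that, up to a Euclidean factor, the complete nonflat ones are surfaces, round spheres, and Bryant's steady and expanding solitons of positive curvature. The main step is to prove that, if $n\ge3$ and the shape operator is invertible, then the gradient of the potential is a principal direction. The same argument shows that, for $n\ge 4$, hypersurfaces with harmonic curvature and invertible shape operator are locally rotational.
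\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gradient Ricci solitons which can be isometrically immersed in Euclidean space with codimension one. A Riemannian manifold $(M,g)$ is a \emph{gradient Ricci soliton} (a \emph{soliton}, for short) if
\begin{equation}\label{eq-soliton}
\Ric+\operatorname{Hess}f=\Lambda g
\end{equation}
for a function $f$, the \emph{potential}, and a constant $\Lambda$. It is \emph{shrinking}, \emph{steady} or \emph{expanding} according to whether $\Lambda$ is positive, zero or negative.

Constant potentials correspond to Einstein manifolds. By a classical theorem (see Fialkow \cite{fialkow} and Ryan \cite{ryan}), a connected Einstein hypersurface of $\R^{n+1}$, $n\ge3$, is either flat or an open part of a round sphere. Nonconstant potentials bring new examples, such as the round cylinders, Hamilton's cigar and the positively curved solitons of Bryant \cite{bryant}. This leads to the question:
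\[
\text{\emph{Which gradient Ricci solitons are hypersurfaces of $\R^{n+1}$}?}
\]

To our knowledge, it has been answered only under additional hypotheses. Cho and Kimura \cite{cho-kimura} studied the hypersurfaces which are assumed to be locally conformally flat. Chen and Deshmukh \cite{chen-deshmukh} classified those whose soliton field is the tangential part of the position vector. Seko and Maeta \cite{seko-maeta} showed that the complete minimal ones are hyperplanes. Here we answer it in general.

Our approach comes from the work of de Lima, Manfio and dos Santos \cite{lms} on Einstein hypersurfaces of warped products, which builds on \cite{lps}. They use the Gauss equation to show that the gradient $T$ of the height function is a principal direction, a condition they call the $T$-\emph{property}. Cartan's formula then controls the remaining principal curvatures. We let the potential play the role of the height function, and put $T=\nabla f$. The Gauss equation now shows only that the \emph{derivative} of $T$ commutes with the shape operator. Our first result says that the $T$-property holds nevertheless.

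\begin{theorem}\label{th-T}
For $n\ge3$, let $\Sigma\subset\R^{n+1}$ be a hypersurface with invertible shape operator which is a gradient Ricci soliton. Then $T$ is a principal direction wherever it is nonzero, and $\Sigma$ has at each point a principal curvature of multiplicity at least $n-1$. Moreover, an open dense subset of $\Sigma$ is locally rotational, with $f$ constant on the orbits.
\end{theorem}

We also show that the kernel of the shape operator splits off as a Euclidean factor, unless $\Sigma$ is flat. Since flat manifolds are locally solitons for every $\Lambda$, the next theorem completes the local classification.

\begin{theorem}\label{th-local}
Let $\Sigma\subset\R^{n+1}$ be a connected nonflat hypersurface which is a gradient Ricci soliton, and let $k\ge2$ be the maximal rank of its shape operator. Then each point of an open dense subset of $\Sigma$ has a neighborhood contained in a cylinder $\Sigma_0\times\R^{n-k}$, $\Sigma_0\subset\R^{k+1}$, for which one of the following holds:
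\begin{itemize}[parsep=1ex]
\item[\rm i)] $k=2$, and the metric of the surface $\Sigma_0$ is a gradient Ricci soliton.
\item[\rm ii)] $k\ge3$, and $\Sigma_0$ is rotational. The radius $\phi$ of its orbits and its potential $f$ are functions of the arc length of the profile curve, and satisfy
\begin{equation}\label{eq-ode}
\phi''=f'\phi'+(k-2)\frac{1-(\phi')^2}{\phi}-\Lambda\phi,\qquad
f''=\Lambda+(k-1)\frac{\phi''}{\phi}.
\end{equation}
\end{itemize}
Conversely, all these cylinders are gradient Ricci solitons.
\end{theorem}

The two-dimensional solitons are known \cite{bernstein-mettler}, and all of them are locally surfaces of $\R^3$, because they are analytic.

Theorem \ref{th-local} is also an obstruction to isometric immersions. If a connected soliton of dimension $n\ge3$ has no local Euclidean factor and is not locally conformally flat, then none of its open subsets can be isometrically immersed in $\R^{n+1}$. This applies, for instance, to the shrinking solitons of Feldman, Ilmanen and Knopf \cite{fik} and to Lai's flying wings \cite{lai}.

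Next, we consider complete hypersurfaces. By a \emph{Bryant hypersurface} we mean the rotational embedding in $\R^{k+1}$, $k\ge3$, of a complete rotationally symmetric steady or expanding soliton on $\R^k$ with positive sectional curvature (see Section \ref{sec-rotational}).

\begin{theorem}\label{th-complete}
Let $\Sigma\subset\R^{n+1}$ be a complete connected nonflat hypersurface which is a gradient Ricci soliton. Then, after passing to its universal cover, $\Sigma$ is a cylinder $\Sigma_0\times\R^{n-k}$, $2\le k\le n$, and the following hold:
\begin{itemize}[parsep=1ex]
\item[\rm i)] If $\Lambda>0$, then $\Sigma_0$ is a round sphere.
\item[\rm ii)] If $\Lambda=0$, then $\Sigma_0$ is a surface isometric to a cigar, or a steady Bryant hypersurface.
\item[\rm iii)] If $\Lambda<0$, then $\Sigma_0$ is a complete surface which is an expanding soliton, or an expanding Bryant hypersurface.
\end{itemize}
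\end{theorem}

By Perelman \cite{perelman}, every compact Ricci soliton is gradient. So, for $n\ge 3$, the round spheres are the only compact Ricci solitons among the hypersurfaces of $\R^{n+1}$. Noncompact solitons which are not gradient, and ambient spaces of nonzero curvature, are not treated here.

Our proof applies as well to hypersurfaces with \emph{harmonic curvature}, that is, whose Ricci tensor is a Codazzi tensor. These were studied under the assumption of constant mean curvature by Umehara \cite{umehara}, and under the assumption of being biconservative by Gupta, Arvanitoyeorgos and Statha \cite{gas}. In Euclidean space, neither assumption is needed for the following description.

\begin{theorem}\label{th-harmonic}
A hypersurface of $\R^{n+1}$ has harmonic curvature if and only if each point of an open dense subset has a neighborhood which is either flat or contained in a cylinder $\Sigma_0\times\R^{n-k}$, where $\Sigma_0\subset\R^{k+1}$ has constant scalar curvature and is a surface $(k=2)$, a locally conformally flat hypersurface $(k=3)$, or a rotational hypersurface $(k\ge4)$.
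\end{theorem}

The main difficulty is to exclude three or more distinct principal curvatures. A formula of Cartan type first reduces this to the case in which a certain vector field $U$ has at least two nonzero principal components. We then encode the hypersurface in a sequence of rational functions of an auxiliary variable. Each of them must have two of the principal curvatures as critical points, and we show that this is impossible. The first order equations we obtain resemble those of Gibbons and Tsarev \cite{gibbons-tsarev}, from whom we borrow the use of Loewner vector fields. Generating functions built from a resolvent are a standard device in integrable systems (see Moser \cite{moser}). No result from these two papers is needed.

Section \ref{sec-preliminaries} fixes the notation and derives the first order equations, and Section \ref{sec-lemmas} contains three lemmas about them. The rational functions are studied in Section \ref{sec-rational}, and complete rotational solitons in Section \ref{sec-rotational}. The four theorems are proved in Section \ref{sec-proofs}.

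\section{Preliminaries}\label{sec-preliminaries}

\subsection{Ricci solitons}\label{subsec-solitons}
We shall use the following known facts about a connected soliton with scalar curvature $S$.
\begin{itemize}[parsep=1ex]
\item[(a)] The metric and the potential are real analytic in suitable coordinates \cite{ivey}.
\item[(b)] The function $S+\|\nabla f\|^2-2\Lambda f$ is constant, and (see \cite{petersen-wylie})
\[
\Delta S-\langle\nabla f,\nabla S\rangle=2\Lambda S-2\|\Ric\|^2.
\]
\item[(c)] If the soliton is complete, then $S$ is bounded below \cite{zhang1}.
\item[(d)] A complete simply connected nonflat soliton of dimension two is a round sphere if $\Lambda>0$, and a cigar if $\Lambda=0$ \cite{bernstein-mettler}.
\item[(e)] A complete simply connected locally conformally flat shrinking soliton of dimension $k\ge3$ is, up to scaling, $\R^k$, $\R\times\s^{k-1}$ or $\s^k$ (see \cite{ccz} for $k=3$ and \cite{zhang2} for $k\ge4$).
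\end{itemize}

\subsection{Hypersurfaces}
Hypersurfaces are smooth and immersed. Let $\Sigma\subset\R^{n+1}$ have shape operator $A$ with respect to a local unit normal, and put $H=\tr A$. With the conventions
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad (X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y,
\]
the Gauss equation and its trace are
\begin{equation}\label{eq-gauss}
R(X,Y)=AX\wedge AY,\qquad \Ric=HA-A^2.
\end{equation}
Thus, if $A$ has rank $k$, the curvature operator has rank $\binom k2$. If $k\ge2$, then $\ker A$ is the nullity space of $R$. The Beez--Killing theorem states that a connected hypersurface with $k\ge3$ everywhere is determined by its metric up to a rigid motion (see \cite{dajczer-tojeiro}).

Let $X_1,\dots,X_n$ be a smooth orthonormal frame with $AX_i=\lambda_iX_i$. By the Codazzi equation,
\begin{equation}\label{eq-Aijk}
A_{ijk}:=\langle(\nabla_{X_k}A)X_i,X_j\rangle=\delta_{ij}X_k\lambda_i+(\lambda_i-\lambda_j)\langle\nabla_{X_k}X_i,X_j\rangle
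\end{equation}
is symmetric in its three indices. In particular, $A_{ijj}=X_i\lambda_j$.

\subsection{Solitons in $\R^{n+1}$}
Until the end of Section \ref{sec-rational}, we treat two cases together. If $\Sigma$ is a soliton, we put $T=\nabla f$ and $\epsilon=1$. If $\Sigma$ has harmonic curvature, we put $T=0$ and $\epsilon=\Lambda=0$. In both cases,
\begin{equation}\label{eq-nablaT}
\nabla T=\epsilon\,(\Lambda\,{\rm Id}-HA+A^2)
\end{equation}
and
\[
(\nabla_X\Ric)Y-(\nabla_Y\Ric)X=-R(X,Y)T.
\]
Define the vector field
\begin{equation}\label{eq-U}
U:=AT-\nabla H.
\end{equation}
By \eqref{eq-gauss} and the Codazzi equation, the last identity for $\Ric$ becomes
\[
(\nabla_XA)AY-(\nabla_YA)AX=\langle U,Y\rangle AX-\langle U,X\rangle AY.
\]
Taking the inner product with $Z$ and using the symmetry of $\nabla A$, we get
\begin{equation}\label{eq-lax}
[\nabla_ZA,A]=AZ\wedge U.
\end{equation}
In terms of $u_i:=\langle U,X_i\rangle$, this says that $(\lambda_i-\lambda_j)A_{ijk}=\lambda_k(u_i\delta_{jk}-u_j\delta_{ik})$. On the other hand, \eqref{eq-Aijk} gives $A_{ijk}=0$ for every $k$ if $i\ne j$ and $\lambda_i=\lambda_j$. Therefore,
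\begin{equation}\label{eq-first}
\begin{aligned}
A_{ijk}&=0 &&\text{if $i,j,k$ are distinct},\\
(\lambda_i-\lambda_j)X_i\lambda_j&=u_i\lambda_j &&\text{if } i\ne j,\\
X_i\lambda_j&=0 &&\text{if $i\ne j$ and $\lambda_i=\lambda_j$}.
\end{aligned}
\end{equation}

\begin{definition}
A connected open subset of $\Sigma$ is \emph{regular} if the principal curvatures have constant multiplicities on it, and it carries a frame as above for which each of the functions $\lambda_i$, $u_i$ vanishes either identically or nowhere. On such a set, we call the index $i$ and the principal curvature $\lambda_i$ \emph{active} if $u_i\neq0$, and \emph{passive} if $u_i=0$.
\end{definition}

The union of the regular sets is open and dense. Suppose that $A$ is invertible on a regular set. Then \eqref{eq-first} shows that every active principal curvature is simple, and that
\begin{equation}\label{eq-derivatives}
X_i\lambda_j=\frac{u_i\lambda_j}{\lambda_i-\lambda_j}\quad\text{($i$ active)},\qquad
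X_i\lambda_j=0\quad\text{($i$ passive)}
\end{equation}
for all $j\ne i$.

\section{Three Key Lemmas}\label{sec-lemmas}

In this section and the next, $\Sigma$ is itself regular. We begin by removing the kernel of $A$.

\begin{lemma}\label{lem-cylinder}
If $A$ has rank $k\ge2$, then $\Sigma$ is locally an open part of a cylinder $\Sigma_0\times\R^{n-k}$, where $\Sigma_0\subset\R^{k+1}$ has invertible shape operator. Moreover, $\Sigma_0$ is a soliton with the same constant $\Lambda$ if $\epsilon=1$, and has harmonic curvature if $\epsilon=0$.
\end{lemma}

\begin{proof}
Suppose $\lambda_i=0$. By \eqref{eq-first}, $X_i\lambda_j=-u_i$ for each of the $k$ indices $j$ with $\lambda_j\ne0$. Hence \eqref{eq-U} gives $u_i=-X_iH=ku_i$, and so $u_i=0$. Thus $A_{ijj}=0$ for all $j$. Also $A_{iij}=X_j\lambda_i=0$, and the components with three distinct indices vanish. It follows that $(\nabla_ZA)X_i=0$ for all $Z$, which means that $\ker A$ is parallel in $\Sigma$.

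The second fundamental form vanishes on $\ker A$, so this distribution is constant in $\R^{n+1}$, and $\Sigma$ is locally a cylinder. The last assertion follows by restricting \eqref{eq-soliton}, or the Codazzi equation for $\Ric$, to a slice $\Sigma_0\times\{t\}$.
\end{proof}

The second lemma expresses the integrability condition of \eqref{eq-lax}. It takes the place of Cartan's formula for isoparametric hypersurfaces.

\begin{lemma}\label{lem-cartan}
Suppose that $n\ge3$ and $A$ is invertible. Then there are functions $p_i$ such that $\nabla_{X_i}U=-\lambda_ip_iX_i$. If we put $q_i:=-(U\lambda_i+u_i^2)/\lambda_i$, then
\begin{equation}\label{eq-pair}
p_i+p_j-2\,\frac{q_i-q_j}{\lambda_i-\lambda_j}=(\lambda_i-\lambda_j)^2\qquad\text{whenever }\lambda_i\ne\lambda_j.
\end{equation}
Consequently, at most one of the distinct principal curvatures of $\Sigma$ is passive.
\end{lemma}

\begin{proof}
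Differentiate \eqref{eq-lax} and skew-symmetrize. Since the skew part of $\nabla^2A$ is given by $[R(X,Y),A]$, we obtain
\begin{equation}\label{eq-second}
2[\nabla_XA,\nabla_YA]=\big[[AX\wedge AY,A],A\big]+AX\wedge\nabla_YU+\nabla_XU\wedge AY.
\end{equation}
Take $X=X_i$ and $Y=X_j$ with $i\neq j$. The first term on the right is then $\lambda_i\lambda_j(\lambda_i-\lambda_j)^2X_i\wedge X_j$.

Let $k\ne i,j$. Applying \eqref{eq-second} to $X_k$, taking the $X_i$-component and using \eqref{eq-first}, we get
\[
\tfrac12\lambda_i\langle\nabla_{X_j}U,X_k\rangle
=(X_j\lambda_i)(X_k\lambda_j)+(X_k\lambda_i)(X_j\lambda_k)-(X_j\lambda_i)(X_k\lambda_i).
\]
By \eqref{eq-derivatives}, the right side vanishes if $j$ or $k$ is passive. If both are active, it equals
\[
u_ju_k\lambda_i\,\frac{\lambda_j(\lambda_k-\lambda_i)-\lambda_k(\lambda_j-\lambda_i)-\lambda_i(\lambda_k-\lambda_j)}{(\lambda_j-\lambda_i)(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}=0.
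\]
As $n\ge3$, this shows that $\nabla U$ is diagonal, which defines the $p_i$.

Applying \eqref{eq-second} to $X_j$ and taking the $X_i$-component gives
\begin{equation}\label{eq-ij}
\lambda_i\lambda_j\big((\lambda_i-\lambda_j)^2-p_i-p_j\big)
=2\big(\langle\nabla\lambda_i,\nabla\lambda_j\rangle-(X_i\lambda_j)^2-(X_j\lambda_i)^2\big).
\end{equation}
Suppose $\lambda_i\ne\lambda_j$. From \eqref{eq-derivatives}, for $k\ne i,j$ one has
\begin{align*}
(\lambda_i-\lambda_j)(X_k\lambda_i)(X_k\lambda_j)&=u_k(\lambda_jX_k\lambda_i-\lambda_iX_k\lambda_j),\\
(\lambda_i-\lambda_j)(X_i\lambda_i-X_i\lambda_j)X_i\lambda_j&=u_i(\lambda_jX_i\lambda_i-\lambda_iX_i\lambda_j)+\lambda_ju_i^2,\\
(\lambda_i-\lambda_j)(X_j\lambda_j-X_j\lambda_i)X_j\lambda_i&=u_j(\lambda_jX_j\lambda_i-\lambda_iX_j\lambda_j)-\lambda_iu_j^2.
\end{align*}
Adding all these equalities, we see that the right side of \eqref{eq-ij} is $-2\lambda_i\lambda_j(q_i-q_j)/(\lambda_i-\lambda_j)$. This proves \eqref{eq-pair}.

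Finally, if $i$ is passive, then \eqref{eq-Aijk} and \eqref{eq-derivatives} give
\[
p_i=-\sum_{k\text{ active}}\frac{u_k^2}{(\lambda_k-\lambda_i)^2},\qquad
q_i=-\sum_{k\text{ active}}\frac{u_k^2}{\lambda_k-\lambda_i}.
\]
For two passive principal curvatures $\lambda_i\ne\lambda_j$, equation \eqref{eq-pair} would then read
\[
-\sum_{k\text{ active}}u_k^2\left(\frac1{\lambda_k-\lambda_i}-\frac1{\lambda_k-\lambda_j}\right)^2=(\lambda_i-\lambda_j)^2,
\]
which is impossible.
\end{proof}

From now on we work with rational functions $\psi(z)$ whose coefficients are smooth functions on $\Sigma$. We write $\psi'$ for the derivative in $z$, and $X_i\psi$ for the derivative along $X_i$ with $z$ fixed. We also use the divided differences
\[
\psi[x,y]=\frac{\psi(x)-\psi(y)}{x-y},\qquad \psi[x,y,y]=\frac{\psi[x,y]-\psi'(y)}{x-y}.
\]

Suppose that $A$ is invertible, and that a vector field $V$ satisfies $\nabla V=\psi(A)$ for a Laurent polynomial $\psi$. Let $x=\lambda_i$ and $y=\lambda_j$ be distinct. The $X_j$-component of the Ricci identity for $R(X_i,X_j)V$ is
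\[
(X_i\psi)(y)+\psi'(y)X_i\lambda_j-\psi[x,y]X_i\lambda_j=-xy\langle V,X_i\rangle.
\]
By \eqref{eq-first}, this means that
\begin{equation}\label{eq-ricci}
(X_i\psi)(y)=u_i\,y\,\psi[x,y,y]-xy\langle V,X_i\rangle.
\end{equation}

\begin{lemma}\label{lem-cubic}
Suppose that $A$ is invertible and has at least three distinct eigenvalues. Then there is a polynomial $P(z)=z^3+az^2+bz+c$, with smooth coefficients, such that
\begin{equation}\label{eq-P}
\nabla U=-AP'(A),\qquad (\nabla_XA)U=-\langle U,X\rangle U-AP(A)X.
\end{equation}
Moreover, for all $i$,
\begin{equation}\label{eq-ab}
X_ia=3u_i,\qquad X_ib=(4\lambda_i+2a)u_i.
\end{equation}
\end{lemma}

\begin{proof}
Say that $\lambda_1,\lambda_2,\lambda_3$ are distinct, and let $P$ be the monic cubic with $P(\lambda_i)=q_i$ for $i\le3$. Every monic cubic satisfies $P'(x)+P'(y)-2P[x,y]=(x-y)^2$. So, by \eqref{eq-pair}, the functions $\tilde p_i=p_i-P'(\lambda_i)$ and $\tilde q_i=q_i-P(\lambda_i)$ satisfy
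\[
(\lambda_i-\lambda_j)(\tilde p_i+\tilde p_j)=2(\tilde q_i-\tilde q_j)\qquad\text{whenever }\lambda_i\ne\lambda_j.
\]
The equations with $i,j\le3$ give $\tilde p_1=\tilde p_2=\tilde p_3=0$. For any other $i$, we then have $(\lambda_i-\lambda_j)\tilde p_i=2\tilde q_i$ for at least two distinct values $\lambda_j$, so that $\tilde p_i=\tilde q_i=0$.

This proves the first equality in \eqref{eq-P}. Since $(\nabla_XA)U=(\nabla_UA)X$, it also proves the diagonal part of the second. For $i\ne j$, equations \eqref{eq-first} and \eqref{eq-derivatives} give
\[
\langle(\nabla_UA)X_i,X_j\rangle=u_iX_j\lambda_i+u_jX_i\lambda_j=-u_iu_j,
\]
which is the remaining part.

Now apply \eqref{eq-ricci} to $V=U$ and $\psi=-(3z^3+2az^2+bz)$. After division by $-y$, it becomes
\[
2yX_ia+X_ib=(4\lambda_i+6y+2a)u_i.
\]
For each $i$ this holds for two distinct values of $y$, and \eqref{eq-ab} follows.
\end{proof}

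\section{Invariant Rational Functions}\label{sec-rational}

Throughout this section we keep the hypotheses and the notation of Lemma \ref{lem-cubic}. Our aim is to show that they can hold only if $\epsilon=0$ and $n=3$. Define
\[
G(z):=\langle(A-z)^{-1}U,U\rangle=\sum_{k\text{ active}}\frac{u_k^2}{\lambda_k-z},\qquad F:=P+G,\qquad \Phi:=F(0).
\]
By \eqref{eq-derivatives}, the principal curvatures other than $\lambda_i$ move along $X_i$ by a common rule. We let the variable $z$ move in the same way, by setting
\[
v_i(z):=\frac{u_iz}{\lambda_i-z},\qquad D_i\psi:=X_i\psi+v_i\psi'.
\]
Note that $v_i'=u_i\lambda_i/(\lambda_i-z)^2$.

\begin{proposition}\label{prop-F}
Let $W:=A^{-1}U$. For every $i$, the following hold:
\begin{gather}
(\nabla_{X_i}A)W=-\big(P(\lambda_i)+G(0)\big)X_i,\qquad \nabla W=-2A^2-aA+\Phi A^{-1},\label{eq-W}\\
X_i\Phi=\frac{u_i}{\lambda_i}\,\Phi,\qquad D_iF=v_i'F.\label{eq-F}
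\end{gather}
\end{proposition}

\begin{proof}
Write $x=\lambda_i$ and $\Psi=(A-z)^{-1}U$, where $z$ is not an eigenvalue of $A$. By \eqref{eq-lax},
\[
(\nabla_{X_i}A)U=(A-z)(\nabla_{X_i}A)\Psi+xG(z)X_i-x\langle X_i,\Psi\rangle U.
\]
Comparing this with \eqref{eq-P} and using $\langle X_i,\Psi\rangle=u_i/(x-z)$, we get
\begin{equation}\label{eq-Psi}
(\nabla_{X_i}A)\Psi=v_i\Psi-\frac{x\big(P(x)+G(z)\big)}{x-z}\,X_i.
\end{equation}
For $z=0$ this is the first equality in \eqref{eq-W}. The second follows from
\[
\nabla_{X_i}W=A^{-1}\big(\nabla_{X_i}U-(\nabla_{X_i}A)W\big)=\left(-P'(x)+\frac{P(x)+G(0)}{x}\right)X_i
\]
and $\Phi=c+G(0)$. Now \eqref{eq-ricci}, applied to $V=W$, gives
\[
-yX_ia+\frac{X_i\Phi}{y}=u_iy\left(-2+\frac{\Phi}{xy^2}\right)-u_iy.
\]
Since $X_ia=3u_i$, this is the first equality in \eqref{eq-F}.

Next, $X_iG=2\langle\nabla_{X_i}U,\Psi\rangle-\langle(\nabla_{X_i}A)\Psi,\Psi\rangle$ and $G'=\|\Psi\|^2$. Hence, by \eqref{eq-P} and \eqref{eq-Psi},
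\[
D_iG-v_i'G=v_i'\big(P(x)-2(x-z)P'(x)\big).
\]
Adding $D_iP-v_i'P$ to both sides, we obtain
\begin{align*}
D_iF-v_i'F&=X_iP+\frac{u_i}{x-z}\big(xP[x,z]-2xP'(x)+zP'(z)\big)\\
&=X_iP-u_i\big(3z^2+(4x+2a)z+5x^2+3ax+b\big).
\end{align*}
By \eqref{eq-ab}, this expression does not depend on $z$. Its value at $z=0$ is $X_i\Phi-u_i\Phi/x=0$.
\end{proof}

So far in this section we have used only \eqref{eq-lax}. Equations \eqref{eq-nablaT} and \eqref{eq-U} provide a second rational function, namely
\begin{equation}\label{eq-omega}
\omega(z):=(8+\epsilon)z+3a+(1-\epsilon)H+\frac{\epsilon\Lambda}{z}+\frac{(n-1)\Phi}{z^2}.
\end{equation}

\begin{proposition}\label{prop-omega}
If $i$ is active, then $\omega(\lambda_i)=0$ and $D_i\omega=-v_i'\omega$.
\end{proposition}

\begin{proof}
By \eqref{eq-U}, $T-W=A^{-1}\nabla H$, so that $\tr\nabla_WA=\langle W,\nabla H\rangle=\langle U,T-W\rangle$. Hence the trace of the first equality in \eqref{eq-W} is
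\begin{equation}\label{eq-trace}
\langle U,T-W\rangle+n\Phi+\tr(A^3+aA^2+bA)=0.
\end{equation}
We differentiate this along $X_i$, writing $x=\lambda_i$. By \eqref{eq-nablaT}, \eqref{eq-P}, \eqref{eq-ab} and Proposition \ref{prop-F}, the derivatives of its three terms are, respectively,
\begin{gather*}
-P'(x)X_iH+u_i\Big(\epsilon(\Lambda-Hx+x^2)+2x^2+ax-\frac\Phi x\Big),\\
\frac{n\Phi u_i}{x},\qquad\text{and}\qquad
\sum_kP'(\lambda_k)X_i\lambda_k+u_i\big(3\|A\|^2+(4x+2a)H\big).
\end{gather*}
In the terms involving $P'$, the derivative $X_i\lambda_i$ cancels. By \eqref{eq-derivatives}, their sum is
\begin{align*}
\sum_{k\ne i}\big(P'(\lambda_k)-P'(x)\big)\frac{u_i\lambda_k}{x-\lambda_k}
&=-u_i\sum_{k\ne i}\lambda_k(3\lambda_k+3x+2a)\\
&=-u_i\big(3\|A\|^2+(3x+2a)H-6x^2-2ax\big).
\end{align*}
Therefore, the derivative of \eqref{eq-trace} is
\[
u_i\left((8+\epsilon)x^2+\big(3a+(1-\epsilon)H\big)x+\epsilon\Lambda+\frac{(n-1)\Phi}{x}\right)=0,
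\]
and so $\omega(x)=0$.

It follows that $v_i\omega$ has no pole at $x$. Reading off its behavior at $0$ and $\infty$ from \eqref{eq-omega}, we find
\[
v_i\omega=u_i\left(-(8+\epsilon)z+C+\frac{(n-1)\Phi}{xz}\right),
\]
with $C$ independent of $z$. On the other hand, $(1-\epsilon)X_iH=-(1-\epsilon)u_i$, because $U=-\nabla H$ when $\epsilon=0$. Thus, by \eqref{eq-ab} and \eqref{eq-F},
\[
X_i\omega=u_i\left(8+\epsilon+\frac{(n-1)\Phi}{xz^2}\right)=-(v_i\omega)',
\]
which is the second assertion.
\end{proof}

We now combine $F$ and $\omega$ into functions which are annihilated by the operators $D_i$.

\begin{proposition}\label{prop-two}
If $A$ is invertible and has at least three distinct eigenvalues, then $\epsilon=0$ and $n=3$.
\end{proposition}

\begin{proof}
Suppose that $(\epsilon,n)\ne(0,3)$. By Lemma \ref{lem-cartan}, at least two principal curvatures are active, say $\lambda_1\ne\lambda_2$. By Proposition \ref{prop-omega},
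\[
\omega=(8+\epsilon)\,\frac{(z-\lambda_1)(z-\lambda_2)(z-r)}{z^2},\qquad r=-\frac{(n-1)\Phi}{(8+\epsilon)\lambda_1\lambda_2}.
\]
After shrinking $\Sigma$, we may assume that each of $r$, $r-\lambda_1$ and $r-\lambda_2$ vanishes either identically or nowhere. Define
\[
Q_0:=F\omega,\qquad Q_{m+1}:=Q_m'/\omega\quad(m\ge0).
\]
The finite poles of $F$ are simple and lie at the active principal curvatures, which are zeros of $\omega$. So $Q_0$ is a Laurent polynomial,
\begin{equation}\label{eq-Q0}
Q_0=(8+\epsilon)z^4+\dots+(n-1)\Phi^2z^{-2}.
\end{equation}
Consequently, each $Q_m$ is a polynomial with smooth coefficients divided by a product of powers of $z$, $z-\lambda_1$, $z-\lambda_2$ and $z-r$. We claim that
\begin{equation}\label{eq-claim}
\text{$Q_m$ has no pole at $\lambda_i$, and $Q_m'(\lambda_i)=0$,}\qquad i=1,2,\quad m\ge0.
\end{equation}

Fix $i\in\{1,2\}$. Propositions \ref{prop-F} and \ref{prop-omega} give $D_iQ_0=0$. If $D_iQ_m=0$, then differentiation in $z$ gives $D_iQ_m'=-v_i'Q_m'$, and so $D_iQ_{m+1}=0$. Hence $D_iQ_m=0$ for all $m$.

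Write $Q_m=(z-\lambda_i)^{-d}h$, where $d\ge0$ and $h$ is smooth near $z=\lambda_i$. If $d\ge1$, the coefficient of $(z-\lambda_i)^{-d-2}$ in $D_iQ_m$ is $d\,u_i\lambda_ih(\lambda_i)$. Thus $h(\lambda_i)=0$ on $\Sigma$, and $d$ can be lowered. We may therefore take $d=0$. The residue of $D_iQ_m$ at $\lambda_i$ is then $-u_i\lambda_iQ_m'(\lambda_i)$, which proves \eqref{eq-claim}.

\medskip
{\bf Case 1:} $r=0$.
\medskip

Here $F(0)=\Phi=0$ and $\omega=(8+\epsilon)(z-\lambda_1)(z-\lambda_2)/z$. So $Q_0$ is a polynomial of degree four. By \eqref{eq-claim}, $Q_1$ is then a polynomial of degree two with two distinct critical points, which is impossible.

\medskip
{\bf Case 2:} $r\ne0$.
\medskip

Now $\Phi\ne0$. Fix a point of $\Sigma$. By \eqref{eq-omega} and \eqref{eq-Q0}, the leading term of $Q_1$ is $4z^2$ at $\infty$ and $-2\Phi/z$ at $0$. Hence $Q_2$ is finite at both points, with
\[
Q_2(\infty)=\frac{8}{8+\epsilon},\qquad Q_2(0)=\frac{2}{n-1}.
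\]
These values are different, since $4(n-1)=8+\epsilon$ only for $(\epsilon,n)=(0,3)$. So $Q_2$ is nonconstant and must have a pole. By \eqref{eq-claim}, its only pole is $r$, and $r\ne\lambda_1,\lambda_2$.

Thus $r$ is a simple zero of $\omega$, so that the poles of $Q_1$ and $Q_2$ at $r$ have orders at most one and three, respectively. It follows that $Q_2$ is a polynomial of degree at most three in $1/(z-r)$, and $(z-r)^4Q_2'$ is a nonzero polynomial of degree at most two. By \eqref{eq-claim}, it is a multiple of $(z-\lambda_1)(z-\lambda_2)$. Therefore, for some $C\ne0$,
\[
Q_3=\frac{Cz^2}{(z-r)^5},\qquad Q_3'=-\frac{Cz(3z+2r)}{(z-r)^6}.
\]
So $Q_3'$ cannot vanish at the two distinct nonzero points $\lambda_1$ and $\lambda_2$. This contradicts \eqref{eq-claim}.
\end{proof}

\section{Rotational Solitons of $\R^{k+1}$}\label{sec-rotational}

Away from its axis, a rotational hypersurface of $\R^{k+1}=\R\times\R^k$ is parametrized by $(\xi(s),\phi(s)\theta)$, where $\theta\in\s^{k-1}$, $\phi>0$ and $(\xi')^2+(\phi')^2=1$. Its metric $ds^2+\phi^2d\theta^2$ is locally conformally flat. Its curvature operator has the eigenvalue $L$ on the planes containing $\partial_s$, and the eigenvalue $K$ on the planes orthogonal to $\partial_s$, where
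\begin{equation}\label{eq-LK}
\phi''=-L\phi,\qquad K\phi^2=1-(\phi')^2.
\end{equation}
For $f=f(s)$, the soliton equation is equivalent to \eqref{eq-ode}, which we rewrite as
\begin{equation}\label{eq-system}
\begin{aligned}
\phi''&=f'\phi'+\big((k-2)K-\Lambda\big)\phi,\\
f''&=(k-1)\frac{\phi'}{\phi}f'+(k-2)\big((k-1)K-\Lambda\big).
\end{aligned}
\end{equation}
The first equation says that $f'\phi'/\phi=\Lambda-L-(k-2)K$. Differentiating it, and using $K'=2(L-K)\phi'/\phi$ and $f''=\Lambda-(k-1)L$, we get
\begin{equation}\label{eq-bianchi}
\big(\phi^{k-2}e^{-f}L\big)'=(k-2)\phi^{k-3}\phi'e^{-f}K.
\end{equation}

For $k\ge3$, Bryant \cite{bryant} (see also \cite{chodosh}) found the complete rotationally symmetric solitons on $\R^k$ with positive sectional curvature and $\Lambda\le0$. Up to scaling, there is one steady soliton and a one-parameter family of expanding ones. Each is embedded as a rotational hypersurface by setting $\xi'=\phi\sqrt K$. These are the Bryant hypersurfaces.

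\begin{proposition}\label{prop-bryant}
For $k\ge3$, let $\Sigma_0\subset\R^{k+1}$ be a complete simply connected soliton with $\Lambda\le0$. Suppose that a nonempty open subset of $\Sigma_0$ is rotational, with invertible shape operator and $f=f(s)$. Then $\Sigma_0$ is a Bryant hypersurface.
\end{proposition}

\begin{proof}
We may take the open subset to be $I\times\mathcal V$, where $I$ is an interval and $\mathcal V\subset\s^{k-1}$ is open and connected. For $\theta\in\mathcal V$, extend the curve $s\mapsto(s,\theta)$ to a geodesic $\gamma_\theta:\R\to\Sigma_0$. By analyticity, the following hold along the whole of $\gamma_\theta$. The field $\nabla f$ is tangent to $\gamma_\theta$, the curvature operator has the form described above, and $L$, $K$, $f$ are analytic functions of $s$ which do not depend on $\theta$. The zeros of $L$ and $K$ are isolated. We extend $\phi$ to $\R$ as a solution of $\phi''=-L\phi$. Then \eqref{eq-LK}--\eqref{eq-bianchi} hold wherever they make sense.

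On a three-dimensional subspace containing $\gamma_\theta'(s)$, the restriction of the curvature tensor has determinant $L^2K$. By the Gauss equation, this is the square of the determinant of the restricted second fundamental form. Hence $K\ge0$ and $|\phi'|\le1$ on $\R$.

Let $J\supset I$ be the maximal interval on which $\phi>0$. We claim that $f'\phi'<0$ on $J$. Otherwise, reversing $s$ if necessary, we have $f'(s_0)\ge0$ and $\phi'(s_0)\ge0$ for some $s_0\in J$. The equations \eqref{eq-system} are linear of first order in $\phi'$ and in $f'$, respectively, and their inhomogeneous terms are positive except at isolated points. So $\phi'$ and $f'$ are positive and increasing for $s>s_0$ in $J$. Then $J$ is unbounded above, and $\phi''\ge f'\phi'$ is eventually greater than a positive constant. This contradicts $\phi'\le1$.

We may therefore assume that $\phi'>0>f'$ on $J$, so that $J$ is unbounded above. Suppose that $J=\R$. For $s\le0$ we have $f(s)\ge f(0)$, so $f'$ is bounded there by facts (b) and (c) of Section \ref{subsec-solitons}. Since also $\phi(s)\le\phi(0)$, equation \eqref{eq-ode} gives a $\delta>0$ such that $\phi''(s)\ge\delta$ whenever $s\le0$ and $\phi'(s)\le\delta$. If $\phi'(s_1)\le\delta$ for some $s_1\le0$, then $\phi'$ would vanish somewhere to the left of $s_1$. Thus $\phi'>\delta$ on $(-\infty,0]$, which contradicts $\phi>0$.

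After a translation, then, $J=(0,\infty)$, $\phi(0)=0$ and $\phi'(0)=1$. Integrating \eqref{eq-bianchi} from $0$ gives $L>0$ on $J$. So $0<\phi'<1$ and $K>0$ on $J$.

By the Jacobi equation, the map $(s,\theta)\mapsto\gamma_\theta(s)$ pulls the metric back to $ds^2+\phi^2d\theta^2$ on $\R\times\mathcal V$. Therefore $o=\gamma_\theta(0)$ does not depend on $\theta$, and $\theta\mapsto\gamma_\theta'(0)$ is a local isometry into the unit sphere of $T_o\Sigma_0$. By analyticity, $\exp_o$ pulls the metric back to $ds^2+\phi^2d\theta^2$, and $f$ back to a radial function, on all of $T_o\Sigma_0$. In particular, $\exp_o$ has no critical points, so it is a covering map and hence a diffeomorphism.

The sectional curvature is positive away from $o$, and is the same for all planes at $o$. By fact (b), $\Delta S-\langle\nabla f,\nabla S\rangle\le0$, so the strong maximum principle gives $S(o)>0$. Thus $\Sigma_0$ is isometric to a Bryant hypersurface. By the Beez--Killing theorem, it is congruent to it.
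\end{proof}

\section{Proofs of Theorems \ref{th-T}--\ref{th-harmonic}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{th-T}]
By Proposition \ref{prop-two}, on any regular set there are at most two distinct principal curvatures. If there is only one, the set is part of a round sphere. In that case $U=\nabla H=0$, and so $T=0$.

Suppose that there are two. By Lemma \ref{lem-cartan}, one of them, say $\lambda_1$, is active and hence simple. The other, $\mu=\lambda_2=\dots=\lambda_n$, is passive because $n\ge3$. By \eqref{eq-first} and \eqref{eq-derivatives},
\[
X_1\mu\ne0,\qquad X_j\mu=X_j\lambda_1=0\quad(j\ge2).
\]
So $\lambda_1$ is locally a function of $\mu$. By a theorem of do Carmo and Dajczer \cite[Theorem 4.2]{docarmo-dajczer}, a hypersurface of dimension $n\ge3$ with a nonzero principal curvature of multiplicity $n-1$, whose remaining principal curvature is a function of that one, is part of a rotational hypersurface. Its orbits are the leaves of $X_1^\perp$. Moreover, $T=A^{-1}(U+\nabla H)$ is a multiple of $X_1$, so $f$ is constant on the orbits.

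This proves the theorem on the union of the regular sets, which is dense. The first two assertions extend to $\Sigma$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-local}]
Since the metric is analytic, its curvature operator has maximal rank on an open dense set. As $\Sigma$ is not flat, $k\ge 2$ and $A$ has rank $k$ on that set. Lemma \ref{lem-cylinder} then gives the cylinder $\Sigma_0\times\R^{n-k}$, in which $\Sigma_0$ is a soliton with invertible shape operator. If $k\ge3$, Theorem \ref{th-T} shows that an open dense subset of $\Sigma_0$ is locally rotational with $f=f(s)$, and then \eqref{eq-soliton} is equivalent to \eqref{eq-ode}.

Conversely, if $\Sigma_0$ is a soliton with potential $f$, then $\Sigma_0\times\R^{n-k}$ is a soliton with potential $f+\Lambda\|t\|^2/2$, where $t\in\R^{n-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-complete}]
Assume that $\Sigma$ is simply connected. By Theorem \ref{th-local}, some open subset of $\Sigma$ carries $n-k$ orthonormal parallel vector fields. Since the metric is analytic, they extend to parallel fields on $\Sigma$. These lie in the nullity space of $R$, hence in $\ker A$ on a dense set, and so everywhere. They are therefore constant in $\R^{n+1}$. By de Rham's theorem, $\Sigma$ is a cylinder $\Sigma_0\times\R^{n-k}$, where $\Sigma_0\subset\R^{k+1}$ is a complete simply connected soliton whose shape operator is invertible somewhere.

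If $k=2$, the result follows from fact (d) of Section \ref{subsec-solitons} and Liebmann's theorem. Suppose that $k\ge3$. If $\Lambda\le0$, we apply Theorem \ref{th-T} and Proposition \ref{prop-bryant}. If $\Lambda>0$, then $\Sigma_0$ is locally conformally flat by Theorem \ref{th-T}. Its curvature operator is invertible somewhere, so fact (e) shows that it is isometric to a round sphere. By the Beez--Killing theorem, it is a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-harmonic}]
A connected surface has harmonic curvature if and only if its curvature is constant. In dimension $k\ge3$, harmonic curvature means that the scalar curvature is constant and the Cotton tensor vanishes. The latter condition holds for every locally conformally flat metric, and is equivalent to local conformal flatness when $k=3$. Hence the cylinders in the statement have harmonic curvature, and the ``if'' part follows by continuity.

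Conversely, let $\Sigma$ have harmonic curvature, and consider a regular set on which $A$ has rank $k$. If $k\le1$, this set is flat. Otherwise, Lemma \ref{lem-cylinder} gives locally a cylinder over a hypersurface $\Sigma_0\subset\R^{k+1}$ with harmonic curvature and invertible shape operator. This settles the cases $k=2$ and $k=3$. If $k\ge4$, Proposition \ref{prop-two} shows that $\Sigma_0$ has at most two distinct principal curvatures. The proof of Theorem \ref{th-T}, with $T=0$, then shows that an open dense subset of $\Sigma_0$ is locally rotational.
\end{proof}

\end{document}
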